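\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Circ}{\mathbb{S}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Wandering intervals in affine extensions: a short proof]
{Wandering intervals in affine extensions of self-similar interval exchange
maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cobo, Guti\'errez-Romo and Maass constructed affine extensions with wandering
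intervals of a self-similar interval exchange map from a non-real expanding
eigenvalue of its renormalization matrix, assuming that the extreme points of
certain fractals have unique representations. We give a short and
self-contained proof of their theorem. One average over the circle replaces the
local study of the support functions of the fractals and the Diophantine
conditions that come with it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Denjoy \cite{Den32} showed that a circle diffeomorphism without periodic points
may have a wandering interval, that is, a nondegenerate interval with pairwise
disjoint iterates, but not if it is of class $\mathcal C^2$. For maps that
exchange several intervals, smoothness is no longer an obstruction: Levitt
\cite{Lev87} found a piecewise affine example.
\smallbreak

An \emph{affine interval exchange map} (affine i.e.m.)\ is a bijection of
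$[0,1)$ that is increasing and affine on each interval of a finite partition.
The intervals are closed on the left, open on the right, and indexed by an
alphabet $\A$. The slopes form the \emph{slope vector} $\ell=(\ell_a;a\in\A)$,
and the map is an \emph{interval exchange map} (i.e.m.)\ when they all equal
$1$. An affine i.e.m.\ $f$ is \emph{semi-conjugate} with an i.e.m.\ $T$ if
$h\circ f=T\circ h$ for a continuous nondecreasing surjection
$h\colon[0,1)\to[0,1)$. An i.e.m.\ $T\neq\mathrm{id}$ is \emph{self-similar} if
its first return map to some $[0,\alpha)$, $0<\alpha<1$, is a rescaled copy of
$T$. The return itineraries then define a substitution, whose matrix $M$ is the
transpose of the renormalization matrix.
\smallbreak

Camelier and Guti\'errez \cite{CG97} related the wandering intervals of the
affine extensions of a self-similar i.e.m.\ to the position of $\log\ell$ with
respect to the eigenspaces of $M$. They also gave a first example, which was
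studied further by Cobo \cite{Cob02}. Bressaud, Hubert and Maass \cite{BHM10}
obtained wandering intervals from any real eigenvalue in $(1,\alpha^{-1})$ that
is a Galois conjugate of $\alpha^{-1}$. Outside the self-similar setting, Marmi,
Moussa and Yoccoz \cite{MMY10} obtained them for almost every i.e.m.\ of genus
at least two. Non-real expanding eigenvalues were treated by Cobo,
Guti\'errez-Romo and Maass \cite{CGM18a}. The purpose of this article is to give
a simpler proof of their main theorem.

\begin{thmA}[Cobo, Guti\'errez-Romo and Maass]
Let $T$ be a self-similar i.e.m.\ and let $\Gamma$ be an eigenvector of $M$ for
an eigenvalue $\beta$, where $|\beta|>1$ and $\beta/|\beta|$ is not a root of
unity. Suppose that $T$ has the unique representation property for $\beta$ and
$\Gamma$. Then, for Lebesgue almost every $\gamma\in\CC\Gamma$, there is an
affine i.e.m.\ with slope vector $\exp(-\Re\gamma)$ that is semi-conjugate with
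$T$ and has wandering intervals.
\end{thmA}

The unique representation property concerns the extreme points of some planar
fractals and is recalled in Section~\ref{sec:fractals}.
\smallbreak

The difficulty is to show that the Birkhoff sums of $\Re\gamma$ along a suitable
orbit do not come back close to their minimum. In \cite{CGM18a} this is done by
locating the directions in which two pieces of a fractal tie for the minimum.
These directions are shown to be countable, and a Diophantine condition keeps
$\gamma$ away from them. The one-sided derivatives of the support functions are
then computed and used to prove that these functions cross transversally.
Finally, an approximation estimate carries the result back to finite words. The
sequel \cite{CGM18b} rests on the same transversality lemma.

None of these steps is needed here. We observe that, for \emph{any} uniformly
bounded sequence of finite planar sets and almost every direction, the points
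that nearly attain the minimum are close to one another
(Lemma~\ref{lem:caps}). Infinitely many near ties between two pieces of a
fractal would therefore converge to a single extreme point lying in both pieces,
which the hypothesis forbids. The lemma is a quantitative form of the classical
fact that a compact convex set has only one support point in almost every
direction, and it is similar in spirit to the isolation lemma of \cite{MVV87}.
Our contribution is its use in this problem.

The surrounding framework comes from earlier work, although we prove what we use
of it. The blow-up of an orbit is that of \cite{Den32,CG97}. Nested minimizing
prefixes appear in the ``best strategy'' algorithm of \cite{BHM10}. The
exclusion of periodicity by means of the irrational rotation is from
\cite{CGM18a}, and both \cite{BHM10} and \cite{CGM18a} pass from minimizing
prefixes to extreme points by taking limits. We do not recover the explicit
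Diophantine description of a set of admissible $\gamma$, which is not part of
Theorem~A. Nor do we revisit the verification of the hypotheses in particular
cases, which leads to Theorems B and C of \cite{CGM18a}.
\medbreak

Section~\ref{sec:strategy} reduces Theorem~A to the convergence of a series.
Section~\ref{sec:prelim} fixes the symbolic notation, and
Section~\ref{sec:minimal} finds the orbit to be blown up.
Section~\ref{sec:fractals} defines the fractals and the unique representation
property. Section~\ref{sec:proof} contains the averaging lemma and the proof of
the theorem.

\section{Strategy}\label{sec:strategy}

Let $T$ be an i.e.m.\ with intervals $(I_a;a\in\A)$. The \emph{itinerary} of
$t\in[0,1)$ is the sequence $\omega\in\A^\Z$ with $T^k(t)\in I_{\omega_k}$ for
all $k$. For $\gamma\in\CC^\A$ and a word $w$, let $\gamma(w)$ be the sum of
$\gamma$ over the letters of $w$. For $\omega\in\A^\Z$, put
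$\gamma_0(\omega)=0$ and
\[
\gamma_k(\omega)=\gamma(\omega_0\ldots\omega_{k-1}),\qquad
\gamma_{-k}(\omega)=-\gamma(\omega_{-k}\ldots\omega_{-1})\qquad(k\ge1).
\]
As in \cite{CG97}, we replace the points of one orbit by intervals.

\begin{lem}\label{lem:blowup}
Suppose that $t$ has a dense orbit and that its itinerary $\omega$ satisfies
\begin{equation}\label{eq:goal}
\sum_{k\in\Z}\exp(-\Re\gamma_k(\omega))<\infty .
\end{equation}
Then some affine i.e.m.\ with slope vector $\ell=\exp(-\Re\gamma)$ is
semi-conjugate with $T$ and has a wandering interval.
\end{lem}

\begin{proof}
Let $\mu$ be the probability measure on the orbit of $t$ that gives $T^k(t)$ a
mass proportional to $\exp(-\Re\gamma_k(\omega))$. Since
$\gamma_{k+1}(\omega)=\gamma_k(\omega)+\gamma_{\omega_k}$, we have
$\mu(T(B))=\ell_a\mu(B)$ for $B\subseteq I_a$. The function $g(x)=\mu([0,x))$ is
strictly increasing and left-continuous on $[0,1]$. Define
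$h\colon[0,1)\to[0,1)$ by $h(y)=\max\{x;\,g(x)\le y\}$, so that $h(y)\ge x$ if
and only if $y\ge g(x)$. The map $h$ is nondecreasing and $h(g(x))=x$ for $x<1$.
It is thus surjective, and hence continuous.

Since $h^{-1}([u,v))=[g(u),g(v))$, the sets $h^{-1}(I_a)$ and the sets
$h^{-1}(T(I_a))$ form two partitions of $[0,1)$ into intervals, of lengths
$\mu(I_a)$ and $\ell_a\mu(I_a)$ respectively. Let $f$ be the affine i.e.m.\ that
maps each $h^{-1}(I_a)$ onto $h^{-1}(T(I_a))$. Its slope vector is $\ell$. For
$x\in I_a=[u,v)$ we have $f(g(x))=g(T(u))+\ell_a\mu([u,x))=g(T(x))$. Hence, for
$y\in h^{-1}(I_a)$ and all $x\in I_a$,
\[
h(y)\ge x\iff y\ge g(x)\iff f(y)\ge g(T(x))\iff h(f(y))\ge T(x),
\]
which gives $h\circ f=T\circ h$. The interval $h^{-1}(t)$ has length
$\mu(\{t\})>0$, and its iterates lie in the disjoint sets $h^{-1}(T^k(t))$.
\end{proof}

\section{Background and Preliminaries}\label{sec:prelim}

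\subsection{Symbolic coding of self-similar i.e.m.'s}
From now on $T$ is self-similar on $[0,\alpha)$, with the conventions of
\cite{CG97,CGM18a}. Thus the points of $\alpha I_a$ share a first return time
$r_a$ to $[0,\alpha)$, their itineraries share the word
$\sigma(a)=\omega_0\ldots\omega_{r_a-1}$, and $T^{r_a}(\alpha t)=\alpha T(t)$
for $t\in I_a$. The \emph{substitution} $\sigma$ acts on words by concatenation,
and $M_{a,b}$ counts the occurrences of $b$ in $\sigma(a)$. We use two standard
facts (see \cite{CG97} or \cite[Section~2]{CGM18b}): every orbit of $T$ is
dense, and $\sigma$ is primitive, meaning that a power of $M$ has positive
entries.

If the forward itinerary of $t$ begins with a word $w$, then, by induction, that
of $\alpha^nt$ begins with $\sigma^n(w)$ and
\begin{equation}\label{eq:scale}
T^{|\sigma^n(w)|}(\alpha^nt)=\alpha^nT^{|w|}(t).
\end{equation}
Moreover, $|\sigma^n(a)|$ is the first return time of $\alpha^nI_a$ to
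$[0,\alpha^n)$. So the intervals $T^k(\alpha^nI_a)$, for $a\in\A$ and
$0\le k<|\sigma^n(a)|$, partition $[0,1)$. We call them the \emph{floors of
level $n$}. Adding their lengths gives
\begin{equation}\label{eq:length}
|\sigma^n(a)|\le C\alpha^{-n},\qquad\text{where } C=\max_{b\in\A}|I_b|^{-1}.
\end{equation}

We fix an eigenvalue $\beta$ of $M$ such that $|\beta|>1$ and
$\beta_0=\beta/|\beta|$ is not a root of unity. Every eigenvector $\gamma$ for
$\beta$ satisfies $\gamma(\sigma^n(w))=\beta^n\gamma(w)$.

\subsection{Prefix-suffix decomposition}
The following notation for positions in $\sigma^n(a)$ goes back to
\cite{DT89,CS01}. A \emph{label of $a$} is a triple $(p,c,s)$ with $c\in\A$ and
$\sigma(a)=pcs$, where the words $p$ and $s$ may be empty. Let $\PP_n(a)$ be the
set of prefixes of $\sigma^n(a)$, including the empty word but not
$\sigma^n(a)$ itself. Each element of $\PP_{n+1}(a)$ can be written in exactly
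one way as
\begin{equation}\label{eq:split}
\sigma^n(p)Q,\qquad (p,c,s)\text{ a label of }a,\quad Q\in\PP_n(c).
\end{equation}
We call $(p,c,s)$ its \emph{leading label}, and we call the pair $(c,Q)$, of
level $n$, the \emph{parent} of the pair $(a,\sigma^n(p)Q)$, of level $n+1$.

A \emph{path} is a sequence $(c_n,P_n)_{n\ge0}$, with $P_n\in\PP_n(c_n)$, in
which each term is the parent of the next. We write $(p_n,c_n,s_n)$ for the
leading label of $P_{n+1}$, so that
\[
\sigma(c_{n+1})=p_nc_ns_n\qquad\text{and}\qquad P_{n+1}=\sigma^n(p_n)P_n .
\]
A path determines floors $J_n$ and windows of time $W_n$:
\[
J_n=T^{|P_n|}(\alpha^nI_{c_n}),\qquad
W_n=\{k\in\Z;\ 0\le |P_n|+k<|\sigma^n(c_n)|\}.
\]
The map $\phi_n(t)=T^{|P_n|}(\alpha^nt)$ is increasing and affine from $I_{c_n}$
onto $J_n$. Since $T^{|p_n|}(\alpha I_{c_{n+1}})\subseteq I_{c_n}$, equation
\eqref{eq:scale} gives
\begin{equation}\label{eq:nested}
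J_{n+1}=\phi_n\bigl(T^{|p_n|}(\alpha I_{c_{n+1}})\bigr)\subseteq J_n .
\end{equation}
Also, $W_0=\{0\}$, and $W_{n+1}$ extends $W_n$ by $|\sigma^n(p_n)|$ integers on
the left and $|\sigma^n(s_n)|$ integers on the right.

We say that $\omega\in\A^\Z$ \emph{follows} the path if its restriction to $W_n$
spells $\sigma^n(c_n)$ for every $n$. The itinerary of any point of
$\bigcap_nJ_n$ does so. For such an $\omega$ and for $k\in W_n$,
\begin{equation}\label{eq:sums}
\gamma_k(\omega)=\gamma(Q)-\gamma(P_n),\qquad
\text{where } Q\in\PP_n(c_n)\text{ has length }|P_n|+k .
\end{equation}
When $n\ge1$, we have $k\in W_{n-1}$ if and only if $Q$ and $P_n$ have the same
leading label.

\section{Minimal paths associated with a self-similar i.e.m.}\label{sec:minimal}

In this section $\gamma$ is any eigenvector for $\beta$.

\begin{defn}
A pair $(a,P)$ of level $n$ is \emph{minimal} for $\gamma$ if $P$ minimizes
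$\Re\gamma$ on $\PP_n(a)$. A path is \emph{minimal} if all its terms are.
\end{defn}

\begin{lem}\label{lem:exist}
There is a minimal path for $\gamma$.
\end{lem}

\begin{proof}
Each level has a finite, nonempty set of minimal pairs. The parent of a minimal
pair is minimal, since otherwise $Q$ could be replaced by a better prefix in
\eqref{eq:split}. The claim follows from K\"onig's lemma.
\end{proof}

\begin{lem}\label{lem:point}
Every minimal path satisfies $\bigcup_nW_n=\Z$ and
$\bigcap_nJ_n\neq\varnothing$.
\end{lem}

\begin{proof}
We first check that, if either conclusion fails, then $(p_n,c_n)_{n\ge0}$ is
eventually periodic. If $\bigcup_nW_n\ne\Z$, then either $p_n$ is empty for all
large $n$, or $s_n$ is. In both cases $(p_n,c_n)$ is eventually a fixed function
of $c_{n+1}$. If $\bigcap_nJ_n=\varnothing$, then the nested half-open intervals
$J_n$ eventually share their right endpoint. By \eqref{eq:nested},
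$T^{|p_n|}(\alpha I_{c_{n+1}})$ is then the rightmost floor of level $1$ in
$I_{c_n}$, so $(p_n,c_{n+1})$ is eventually a fixed function of $c_n$. As $\A$
is finite, each case gives eventual periodicity.

Suppose then that $(p_n,c_n)_{n\ge N}$ has period $q$. By primitivity, we may
increase $N$ so that $\sigma^N(c_N)$ contains every letter at least twice. Then
$\gamma$ is not constant on $\PP_N(c_N)$. Since
$\gamma(P_n)=\sum_{m<n}\beta^m\gamma(p_m)$, summing a geometric progression
gives $A,B\in\CC$ such that
\[
\gamma(P_{N+jq})=A\beta^{jq}+B\qquad\text{for all } j\ge0 .
\]
Choose $Q\in\PP_N(c_N)$ with $\gamma(Q)\ne A$. The word $\sigma^{jq}(Q)$ belongs
to $\PP_{N+jq}(c_{N+jq})$, so minimality implies
\[
\Re\bigl(\beta^{jq}(\gamma(Q)-A)\bigr)\ge\Re B\qquad\text{for all } j\ge0 .
\]
This is impossible, because $|\beta|>1$ and the powers of $\beta_0^q$ are dense
in $\Circ$.
\end{proof}

\section{Fractals and the unique representation property}\label{sec:fractals}

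Fix an eigenvector $\Gamma$ for $\beta$. The definitions in this section are
those of \cite{CGM18a}; see also \cite{DT89,ABB11} for the fractals. Let
$\Seq_a$ be the compact space of sequences $x=(p^x_m,c^x_m,s^x_m)_{m\ge1}$ whose
first term is a label of $a$ and whose $(m+1)$-th term is a label of $c^x_m$ for
every $m\ge1$. Such an $x$ is a \emph{representation} of the number
\[
\sum_{m\ge1}\beta^{-m}\Gamma(p^x_m),
\]
which depends continuously on $x$. These numbers form the \emph{fractal} $\F_a$.
Those having a representation that starts with a given label $e$ form the
\emph{piece} $\F_{a,e}$. All these sets are compact.

\begin{defn}
A point of $\F_a$ is \emph{extreme} for the direction $\xi\in\Circ$ if it
minimizes $z\mapsto\Re(\xi z)$ on $\F_a$. The map $T$ has the \emph{unique
representation property} (u.r.p.)\ for $\beta$ and $\Gamma$ if, for all $a\in\A$
and all directions, each extreme point of $\F_a$ has only one representation in
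$\Seq_a$.
\end{defn}

Under the u.r.p., no extreme point of $\F_a$ lies in the pieces of two different
labels.

Put $\F_a^{(n)}=\{\beta^{-n}\Gamma(Q);\,Q\in\PP_n(a)\}$ for $n\ge1$. Iterating
\eqref{eq:split}, we see that the elements of $\PP_n(a)$ are the words
$Q=\sigma^{n-1}(p^x_1)\ldots\sigma(p^x_{n-1})p^x_n$ with $x\in\Seq_a$, and that
$\beta^{-n}\Gamma(Q)$ is the $n$-th partial sum of the series above. We may
always choose $x$ so that $p^x_m$ is empty for $m>n$. Therefore:
\begin{itemize}
\item[(F1)] if $Q\in\PP_n(a)$ has leading label $e$, then
$\beta^{-n}\Gamma(Q)\in\F_{a,e}$;
\item[(F2)] the sets $\F_a^{(n)}$ increase with $n$, and their union is a dense
subset of $\F_a$.
\end{itemize}

\section{Proof of the main Theorem}\label{sec:proof}

Theorem~A is a consequence of the following estimate, in which
$\rho=\log|\beta|/\log\alpha^{-1}>0$.

\begin{thm}\label{thm:growth}
Assume the u.r.p.\ for $\beta$ and $\Gamma$. For almost every $\tau\in\Circ$ and
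every $r>0$, each sequence $\omega$ that follows a minimal path for
$\gamma=r\tau\Gamma$ satisfies
\[
\liminf_{|k|\to\infty}\frac{\Re\gamma_k(\omega)}{|k|^{\rho}(\log|k|)^{-2}}>0 .
\]
\end{thm}

\subsection{Good directions}
The next lemma involves no dynamics.

\begin{lem}\label{lem:caps}
Let $(K_n)_{n\ge1}$ be nonempty finite subsets of a disc $\{|z|\le R\}$. For
$u\in\CC$ and $\tau\in\Circ$, put
\[
v_n(u)=\min_{z\in K_n}\Re(uz),\qquad
K_n(\tau)=\{z\in K_n;\ \Re(\tau z)\le v_n(\tau)+n^{-2}\}.
\]
Then $\diam K_n(\tau)\to0$ for almost every $\tau\in\Circ$.
\end{lem}

\begin{proof}
Let $\eta_n=n^{-3/2}$ and consider the second difference
\[
D_n(\tau)=2v_n(\tau)-v_n((1+i\eta_n)\tau)-v_n((1-i\eta_n)\tau),
\]
which is nonnegative because $v_n$ is concave. The function $v_n$ is positively
homogeneous, and the normalized Lebesgue measure $d\tau$ is invariant under
rotations. Hence
\[
\int_{\Circ}D_n(\tau)\,d\tau
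=2\Bigl(1-\sqrt{1+\eta_n^2}\Bigr)\int_{\Circ}v_n(\tau)\,d\tau\le R\eta_n^2 .
\]
As $\sum_n\eta_n<\infty$, the function $\sum_nD_n/\eta_n$ is integrable. So
$D_n(\tau)/\eta_n\to0$ for almost every $\tau$.

Now let $z,z'\in K_n(\tau)$. Testing the two minima at $z$ and at $z'$ gives
\begin{align*}
v_n((1+i\eta_n)\tau)&\le v_n(\tau)+n^{-2}-\eta_n\Im(\tau z),\\
v_n((1-i\eta_n)\tau)&\le v_n(\tau)+n^{-2}+\eta_n\Im(\tau z').
\end{align*}
Adding these, we get $\eta_n\Im(\tau(z-z'))\le D_n(\tau)+2n^{-2}$, and the same
holds with $z$ and $z'$ exchanged. Since also $|\Re(\tau(z-z'))|\le n^{-2}$, we
conclude that
\[
\diam K_n(\tau)\le D_n(\tau)/\eta_n+2n^{-1/2}+n^{-2}.\qedhere
\]
\end{proof}

We call $\tau\in\Circ$ \emph{good} if, for every $a\in\A$, the sets
$K_n=\beta_0^n\F_a^{(n)}$ satisfy $\diam K_n(\tau)\to0$. These sets are
uniformly bounded by (F2), so almost every $\tau$ is good.

\subsection{Proof of Theorem \ref{thm:growth}}
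Let $\tau$ be good. The factor $r$ affects neither the minimal paths nor the
conclusion, so we take $\gamma=\tau\Gamma$. Let $\omega$ follow a minimal path
$(c_n,P_n)_{n\ge0}$. We claim that, for all large $n$,
\begin{equation}\label{eq:gap}
\Re\gamma_k(\omega)>|\beta|^n/n^2\qquad\text{for all } k\in W_n\setminus W_{n-1}.
\end{equation}

Suppose not. By \eqref{eq:sums}, for infinitely many $n$ there is
$Q_n\in\PP_n(c_n)$, with a leading label different from that of $P_n$, such that
$\Re\gamma(Q_n)\le\Re\gamma(P_n)+|\beta|^n/n^2$. Put
$z_n=\beta^{-n}\Gamma(P_n)$ and $z_n'=\beta^{-n}\Gamma(Q_n)$. After division by
$|\beta|^n$, the minimality of $P_n$ and the choice of $Q_n$ read
\begin{equation}\label{eq:min}
\Re(\tau\beta_0^nz_n)=\min_{y\in\F_{c_n}^{(n)}}\Re(\tau\beta_0^ny),\qquad
\Re(\tau\beta_0^nz'_n)\le\Re(\tau\beta_0^nz_n)+n^{-2}.
\end{equation}
Since $\tau$ is good, $|z_n-z_n'|\to0$.

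Pass to a subsequence along which $c_n$ is a fixed letter $a$, the leading
labels of $P_n$ and $Q_n$ are fixed labels $e\ne e'$, and $z_n\to z$ and
$\tau\beta_0^n\to\xi$ for some $z\in\CC$ and $\xi\in\Circ$. The pieces are
closed, so (F1) gives $z\in\F_{a,e}\cap\F_{a,e'}$. By (F2) and the equality in
\eqref{eq:min}, we have $\Re(\xi z)\le\Re(\xi y)$ for all
$y\in\bigcup_m\F_a^{(m)}$, and hence for all $y\in\F_a$. Thus $z$ is an extreme
point with two representations. This contradicts the u.r.p.\ and proves
\eqref{eq:gap}.

By Lemma~\ref{lem:point}, each $k\ne0$ lies in some $W_n\setminus W_{n-1}$. By
\eqref{eq:length} we then have $|k|\le C\alpha^{-n}$, that is, $n\ge\nu$, where
$\nu=\log(|k|/C)/\log\alpha^{-1}$. The function $x\mapsto|\beta|^x/x^2$ is
increasing for large $x$. So, for large $|k|$, inequality \eqref{eq:gap} gives
\[
\Re\gamma_k(\omega)>|\beta|^\nu/\nu^2=(|k|/C)^\rho/\nu^2,
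\]
which is the required estimate. \qed

\subsection{Proof of Theorem A}
By polar coordinates, almost every $\gamma\in\CC\Gamma$ has the form
$r\tau\Gamma$ with $r>0$ and $\tau$ good. Lemma~\ref{lem:exist} gives a minimal
path for $\gamma$, and Lemma~\ref{lem:point} gives a point $t\in\bigcap_nJ_n$.
The itinerary of $t$ follows this path, so it satisfies \eqref{eq:goal} by
Theorem~\ref{thm:growth}. The orbit of $t$ is dense, and
Lemma~\ref{lem:blowup} completes the proof. \qed
\medbreak

The same argument yields two refinements of Theorem~A that are stated in
\cite{CGM18a}.

\begin{rem}
Theorem~7.1 of \cite{CGM18a} gives a power lower bound for every \emph{minimal
sequence}, that is, every $\omega$ in the closure of the set of itineraries with
$\Re\gamma_k(\omega)\ge0$ for all $k$. This is contained in
Theorem~\ref{thm:growth}. Indeed, the itinerary of a point follows the path
given by the floors containing that point. The space of paths is compact, so a
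limit of itineraries also follows a path. For a minimal sequence, this path is
minimal by \eqref{eq:sums}.
\end{rem}

\begin{rem}
The \emph{weak} u.r.p.\ of \cite{CGM18a} asks for uniqueness only at \emph{limit
extreme points}. These are the points of $\F_a$, extreme for a direction $\xi$,
that have a representation with the following property: for each $j\ge1$ it can
be preceded by $j$ labels, the last of them with central letter $a$, so as to
represent an extreme point for $\beta_0^j\xi$.

We applied the u.r.p.\ only to the point $z=\lim z_n$, which is of this kind. To
see this, refine the subsequence diagonally so that, for each $j\in\Z$, the
label $(p_{n+j},c_{n+j},s_{n+j})$ is eventually a constant $e_j$. For $j\ge0$,
the points $\beta^{-n-j}\Gamma(P_{n+j})$ then converge to the point represented
by $(e_{j-1},e_{j-2},\ldots)$. That point is extreme for $\beta_0^j\xi$, by the
argument used for $z$. Hence Theorems~A and~\ref{thm:growth} also hold under the
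weak u.r.p.
\end{rem}

\end{document}
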